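\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{claim}[te]{Claim}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[te]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Left braces with simple multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely presented infinite simple group can be the multiplicative group of a left brace, that is, it can act simply transitively by affine maps on an abelian group. More generally, every countable torsion-free group with $2$-paradoxical towers has such an action. We also embed every left brace into one with simple multiplicative group, and obtain an infinite $2$-transitive involutive solution of the Yang--Baxter equation.
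\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian group. A permutation of $A$ is \emph{affine} if it is an automorphism followed by a translation. The translations form a simply transitive group of affine permutations, and it is a basic problem to decide which non-abelian groups can act in this way. A simply transitive affine action is the same thing as a \emph{left brace}: a set $B$ with an abelian group law $+$ and a second group law, written multiplicatively, such that
\[a(b+c)+a=ab+ac\qquad\text{for all }a,b,c\in B.\]
The acting group is the \emph{multiplicative group} of the brace. Rump introduced braces in \cite{Rum} in order to study the involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation. Every brace gives such a solution, and the permutation group of a solution is the multiplicative group of a brace (see \cite{CJO1}).

\smallskip

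In the classical settings the acting group is solvable. For Lie groups acting on $\mathbb{R}^n$ this is due to Auslander \cite{Aus}, and for finite groups to Etingof, Schedler and Soloviev \cite{ESS}. Ced\'o, Jespers and del R\'io \cite{CJR} asked whether every finite solvable group occurs, and Bachiller \cite{Bac} showed that some do not. Further cases of this realization problem are collected in \cite{Ven}.

\smallskip

Solvability fails for infinite braces (see \cite{Nas}). Recently, Gong \cite{Gon} answered Problem 20.126 of the Kourovka Notebook with a brace whose additive group is $\Z^2$ and whose multiplicative group is free of infinite rank. A free group is still residually solvable, however, so this leaves room for a weak form of the solvability theorem. The weakest form would say that a non-abelian multiplicative group has some non-trivial proper normal subgroup. We have not found this extreme case of the realization problem in print as a separate question, and we know of no example in the literature that decides it.

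\begin{qu}\label{question}
Can the multiplicative group of a left brace be a non-abelian simple group? If so, can it also be finitely generated?
\end{qu}

Both parts have a positive answer.

\begin{te}[see Corollary \ref{fpb}]\label{fp}
There is a left brace whose multiplicative group is infinite, finitely presented and simple.
\end{te}

The groups that we use are the simple amalgams of Burger and Mozes \cite{BM}. Apart from torsion-freeness, we only need them to have \emph{$2$-paradoxical towers}, a strong form of non-amenability introduced by Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} (see Definition \ref{towers}). In the next statement, a \emph{line} is a one-dimensional linear subspace, and finite fields are regarded as countable.

\begin{te}[see Theorem \ref{mainb}]\label{main}
Let $G$ be a countably infinite torsion-free group with $2$-paradoxical towers, and let $K$ be a countable field. Then $G$ has a simply transitive affine action on a $K$-vector space $A$ whose linear part is simply transitive on the lines of $A$.
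\end{te}

\begin{rk}
If $G$ is finitely generated and simple, then $A$ must have infinite dimension, because finitely generated linear groups are residually finite. If $K$ has characteristic $0$, then torsion-freeness is necessary, because a finite group fixes the barycentre of an orbit.
\end{rk}

Over $\F_2$, a line contains a single non-zero vector, which gives a second interpretation of Theorem \ref{main}.

\begin{co}[see Corollary \ref{fpb}]
There is a near-field of characteristic $2$ whose multiplicative group is infinite, finitely presented and simple.
\end{co}

If finite generation is not required, then simplicity puts no restriction at all on subbraces.

\begin{te}[see Theorem \ref{embb}]\label{emb}
Every left brace $B$ embeds into a left brace of cardinality $\max(|B|,\aleph_0)$ whose multiplicative group is simple.
\end{te}

Ballester-Bolinches asked for the finite involutive non-degenerate solutions whose permutation group is primitive. Ced\'o, Jespers and Okni\'nski \cite{CJO2} proved that, on more than one point, this group is cyclic of prime order. The proof of Theorem \ref{emb} shows that nothing of this kind holds for infinite solutions.

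\begin{te}[see Corollary \ref{primb}]\label{prim}
There is a countably infinite involutive non-degenerate solution of the Yang--Baxter equation whose permutation group is simple and $2$-transitive.
\end{te}

The group in Theorem \ref{prim} is an increasing union of proper subgroups, so we are left with the following problem.

\begin{qu}
Is there a primitive solution whose permutation group is infinite, finitely generated and simple?
\end{qu}

Here is an outline of the two constructions. An affine action of $G$ is an action on a hyperplane $E=\eps^{-1}(1)$ of a module $M$, where $\eps$ is an invariant linear form. For the group algebra with its augmentation, this action is free but has many orbits. We merge the orbits two at a time, and the difficulty is to keep the action free.

If we may enlarge the group, we can merge the orbits of $v_1$ and $v_2$ with a new letter $t$ such that $tv_1=v_2$, and read off freeness from a Bass--Serre tree. This proves Theorems \ref{emb} and \ref{prim}. Towers of such extensions go back to Higman, Neumann and Neumann \cite{HNN}. The technique of forcing transitivity one letter at a time while keeping stabilizers trivial is used for sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST}, and Andr\'e and Tent \cite{AT} combine it with steps that force simplicity.

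For Theorem \ref{main} the group is fixed, so we have to impose a relation $g_1v_1=g_2v_2$ with $g_1,g_2\in G$. We control its consequences by counting. Think of each translate of the relation as an edge with two ends. Paradoxical towers let us choose $g_1,g_2$ and orient all these edges so that their heads are far apart. In a linear dependence, most heads can only be cancelled by terms close to them. One tail cannot cancel a head, and there are not enough tails to give two to most heads. This yields a linear isoperimetric inequality for the new relation. The inequality in turn shows that cancellation is still mostly local in the quotient module, so the step can be repeated. Definition \ref{sparse} makes ``mostly local'' precise.

\section{Preliminaries}

\subsection{Left braces}

Let $R$ be $\Z$ or a field.

\begin{de}
An \emph{augmented module} for a group $G$ is an $RG$-module $M$ with a surjective $G$-invariant $R$-linear map $\eps\colon M\to R$. We write $A(M)=\ker\eps$ and $E(M)=\eps^{-1}(1)$.
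\end{de}

In a left brace the two neutral elements coincide, and $\lambda_a(b)=ab-a$ defines an action of the multiplicative group by automorphisms of the additive group. The following dictionary is standard (compare \cite{CR,CJO1}).

\begin{lemma}\label{dictionary}
Let $M$ be an augmented module such that $G$ is simply transitive on $E(M)$, and let $e\in E(M)$. Transport the addition of $A(M)$ to $G$ by the bijection $\pi(g)=ge-e$. Then $G$ becomes a left brace, and $\pi$ identifies $\lambda$ with the action of $G$ on $A(M)$. Every left brace arises in this way with $R=\Z$. If its additive group is an $\F_2$-vector space, it also arises with $R=\F_2$.
\end{lemma}

\begin{proof}
We have $\pi(gh)=\pi(g)+g\pi(h)$, which gives the brace identity and the description of $\lambda$. Conversely, the multiplicative group of a brace $B$ acts on $M=R\oplus B$ by $g(n,a)=(n,ng+\lambda_g(a))$. Take $\eps(n,a)=n$ and $e=(1,0)$. Then $g(1,a)=(1,ga)$ and $\pi(g)=(0,g)$.
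\end{proof}

By a \emph{solution} we mean a set $X$ with an involution $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ such that all the maps $\sigma_x,\tau_y$ are bijective and $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on $X^3$. Its \emph{permutation group} is the group generated by the maps $\sigma_x$. Every left brace $B$ is a solution for
\[r(a,b)=\bigl(\lambda_a(b),\lambda^{-1}_{\lambda_a(b)}(a)\bigr),\]
see \cite[Lemma 2]{CJO1}. Here all the maps $\sigma_a$ and $\tau_b$ fix $0$, and $\lambda_0$ is the identity. This gives the following fact.

\begin{lemma}\label{solution}
If $B$ is a non-zero left brace, then $B\setminus\{0\}$ is a solution, and its permutation group is the image of the multiplicative group under $\lambda$.
\end{lemma}

\subsection{Paradoxical towers}

\begin{de}[{\cite[Definition A]{GGKN}}]\label{towers}
A countable group $G$ has \emph{$2$-paradoxical towers} if, for every finite set $D\subset G$, there are subsets $A_1,A_2\subset G$ and elements $g_1,g_2\in G$ such that $G=g_1A_1\cup g_2A_2$ and the sets $dA_i$, for $(d,i)\in D\times\{1,2\}$, are pairwise disjoint.
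\end{de}

We use this property only through the next lemma.

\begin{lemma}\label{orientation}
Suppose that $G$ has $2$-paradoxical towers, and let $D\subset G$ be finite. There are $g_1,g_2\in G$ and a map $i\colon G\to\{1,2\}$ such that the sets $yg_{i(y)}D$, for $y\in G$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Apply the definition to $D^{-1}$, so that the sets $A_i^{-1}d$ with $(d,i)\in D\times\{1,2\}$ are pairwise disjoint. Choose $i(y)$ with $y^{-1}\in g_{i(y)}A_{i(y)}$, that is, $yg_{i(y)}\in A_{i(y)}^{-1}$. If $yg_{i(y)}d=y'g_{i(y')}d'$ with $d,d'\in D$, then $i(y)=i(y')$ and $d=d'$, so $y=y'$.
\end{proof}

\subsection{Simple groups acting on trees}

We refer to \cite{Ser} for Bass--Serre theory. A \emph{half-tree} is the vertex set of one of the two components obtained by deleting an edge from a tree.

\begin{te}[Burger and Mozes \cite{BM}]\label{BM}
There are infinite finitely presented simple groups of the form $F_1\ast_CF_2$, where $F_1$, $F_2$ and $C$ are finitely generated free groups.
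\end{te}

Paradoxical towers are constructed for many groups acting on trees in \cite{GGKN}. We need exactly two towers, so we give the argument, which is standard.

\begin{prop}\label{amalgam}
Let $G=F_1\ast_CF_2$ be a countably infinite simple group, where $F_1$ and $F_2$ are free. Then $G$ is torsion-free and has $2$-paradoxical towers.
\end{prop}

\begin{proof}
Elements of finite order are conjugate into a factor, so $G$ is torsion-free. The subgroup $C$ is proper in both factors, since $G$ is not free. It does not have index $2$ in both, since $G$ does not map onto the infinite dihedral group. Hence the Bass--Serre tree $T$ has no leaves, and every half-tree contains two disjoint half-trees. The action on $T$ is faithful by simplicity.

\emph{Step 1: for any half-trees $P,Q$, there is $g\in G$ with $g(T\setminus P)\subset Q$.} There are two orbits of half-trees, and $P$ contains members of both. So there are a half-tree $P'\subset P$ and $g\in G$ with $gP'=T\setminus Q$. This element works.

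\emph{Step 2: no element $f\neq1$ fixes a half-tree $P$ pointwise.} Otherwise, choose a half-tree $Q\subsetneq P$, and take $g$ as in Step 1. Then $f$ moves only vertices of $T\setminus P$, and $gfg^{-1}$ moves only vertices of $Q$. These elements have infinite order and disjoint supports, so they generate $\Z^2$. They both fix a vertex of $P\setminus Q$, whose stabilizer is free. This is a contradiction.

\emph{Step 3: if $f\neq1$, every half-tree $P$ contains a half-tree $Q$ with $fQ\cap Q=\emptyset$.} Let $Y$ be the fixed subtree of $f$ if $f$ is elliptic, and its axis otherwise. Every segment $[q,fq]$ meets $Y$, so it is enough to find $Q\subset P$ disjoint from $Y$. We may assume that there is a vertex $y\in P\cap Y$. Choose a half-tree $P'\subset P$ that does not contain $y$. There is a vertex $v\in P'\setminus Y$, by Step 2 in the elliptic case and because $P'$ branches in the other case. Let $Q$ be the set of vertices whose geodesic to $y$ contains $v$. This is a half-tree contained in $P'$, and it misses $Y$ because $Y$ is convex.

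Now let $D\subset G$ be finite. Repeated use of Step 3 gives a half-tree $P$ whose translates $dP$, for $d\in D$, are pairwise disjoint. Take disjoint half-trees $P_1,P_2\subset P$. By Step 1, there is $g\in G$ such that $P_1\cup gP_2$ contains every vertex. Fix a vertex $o$ and put $A_i=\{x\in G: xo\in P_i\}$. The sets $dA_i$ are pairwise disjoint, and $G=A_1\cup gA_2$.
\end{proof}

\section{Two classes of modules}

Our first class is used when the group is fixed. Let $K$ be a field, let $M$ be a $KG$-module, and let $W\subset M$ be a $K$-subspace. A \emph{$W$-relation} is a finite family $(x_j,w_j)_{j\in J}$ in $G\times W$ such that
\[\sum_{j\in J}x_jw_j=0.\]
We allow repetitions among the $x_j$, and we allow $w_j=0$. The indices $j\in J$ are called \emph{terms}, and we say that the term $j$ \emph{lies in} a set $Z\subset G$ if $x_j\in Z$. Given a finite set $D\subset G$ containing $1$, the term $j$ is \emph{$D$-isolated} if $w_j\neq0$ and no other term lies in $x_jD$.

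\begin{de}\label{sparse}
The module $M$ is \emph{sparse} if, for every finite-dimensional subspace $W\subset M$ and every $\delta>0$, there is a finite set $D\subset G$ containing $1$ such that every $W$-relation $(x_j,w_j)_{j\in J}$ has at most $\delta|J|$ terms that are $D$-isolated.
\end{de}

Our second class is used when the group is allowed to grow. Let $R$ be $\Z$ or a field.

\begin{de}
The class $\mathcal{F}_R$ consists of the pairs $(G,M)$ such that $M$ is an augmented $RG$-module and $G$ acts freely on $E(M)$. A pair $(G',M')$ \emph{extends} $(G,M)$ if $G$ is a subgroup of $G'$, the module $M$ is an $RG$-submodule of $M'$, and the augmentations agree on $M$.
\end{de}

\subsection{Preliminary lemmas}

\begin{lemma}\label{start}
The left module $KG$ is sparse.
\end{lemma}

\begin{proof}
A finite-dimensional subspace $W$ is supported on a finite set $Z\subset G$ containing $1$. Let $j$ be a term of a $W$-relation with $w_j\neq0$. A point of the support of $x_jw_j$ must also belong to the support of some $x_kw_k$ with $k\neq j$. Then $x_k\in x_jZZ^{-1}$. Hence no term is $ZZ^{-1}$-isolated.
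\end{proof}

\begin{lemma}\label{lines}
If $G$ is torsion-free and $M$ is sparse, then $G$ acts freely on the set of lines of $M$.
\end{lemma}

\begin{proof}
Suppose that $hv=\alpha v$ with $h\neq1$, $v\neq0$ and $\alpha\in K^*$. Let $D$ be given by Definition \ref{sparse} for $W=Kv$ and $\delta=1/2$. Choose $n$ such that neither $h^n$ nor $h^{-n}$ belongs to $D$. Then $(1,\alpha^nv)$ and $(h^n,-v)$ form a $W$-relation in which both terms are $D$-isolated, a contradiction.
\end{proof}

The next lemma extends the defining property of sparse modules from single terms to clusters of bounded size. Given a relation indexed by $J$ and a set $P\subset G$, we call $J'\subset J$ \emph{$P$-closed} if, for every $j\in J'$, all the terms lying in $x_jP$ belong to $J'$.

\begin{lemma}\label{cluster}
Let $M$ be sparse, let $W\subset M$ be finite-dimensional, let $N\geq1$ be an integer, let $\delta>0$, and let $P\subset G$ be a finite set containing $1$. There is a finite set $D\subset G$ containing $1$ with the following property. Let $(x_j,w_j)_{j\in J}$ be a $W$-relation, and let $S\subset J$ satisfy these conditions:
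\begin{enumerate}
\item the sets $x_sD$, for $s\in S$, are pairwise disjoint;
\item for every $s\in S$, at most $N$ terms lie in $x_sD$;
\item if $s\in S$, and $J'$ is a $P$-closed set of terms lying in $x_sD$ with $s\in J'$, then $\sum_{j\in J'}x_jw_j\neq0$.
\end{enumerate}
Then $|S|\leq\delta|J|$.
\end{lemma}

\begin{proof}
We define finite sets $\{1\}=C_0\subset C_1\subset\dots\subset C_N$ by induction. Given $C_n$, put $W_n=\sum_{c\in C_n}cW$, let $D_n$ be given by Definition \ref{sparse} for $W_n$ and $\delta/N$, and put $C_{n+1}=C_nP\cup D_n$. We take $D=C_N$.

Let $s\in S$. The $N$ sets $x_s(C_{n+1}\setminus C_n)$, for $0\leq n<N$, are disjoint. The term $s$ lies in none of them, so by (2) at most $N-1$ terms lie in their union. Choose $n=n(s)$ such that no term lies in $x_s(C_{n+1}\setminus C_n)$, and let $J_s$ be the set of terms lying in $x_sC_n$. This set contains $s$, and it is $P$-closed because $C_nP\subset C_{n+1}$. By (3), the vector
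\[w'_s=\sum_{j\in J_s}x_s^{-1}x_jw_j\in W_{n(s)}\]
is non-zero. By (1), the sets $J_s$ are pairwise disjoint.

Now fix $n$. For every $s\in S$ with $n(s)=n$, replace the terms of $J_s$ by the single term $(x_s,w'_s)$. The result is a $W_n$-relation with at most $|J|$ terms. By (1) and the choice of $n(s)$, the new term $(x_s,w'_s)$ is the only one lying in $x_sC_{n+1}$, so it is $D_n$-isolated. Hence at most $\delta|J|/N$ elements $s\in S$ have $n(s)=n$. Summing over $n$ proves the lemma.
\end{proof}

Finally, we need a criterion for a group to keep acting freely in a larger module.

\begin{lemma}\label{elliptic}
Let $(G,M)\in\mathcal{F}_R$, and let $(G,M')$ extend $(G,M)$. Suppose that $M'/M=\bigoplus_{f\in\Phi}N_f$, where $\Phi$ is a set on which $G$ acts freely and the $N_f$ are $R$-submodules with $gN_f=N_{gf}$ for $g\in G$. Then $G$ acts freely on $E(M')$.
\end{lemma}

\begin{proof}
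Suppose that $h\neq1$ fixes $v\in E(M')$. The image of $v$ in $M'/M$ has a finite $h$-invariant support in $\Phi$. If $h$ has infinite order, this support is empty. Then $v\in E(M)$, a contradiction.

Suppose that $h$ has finite order $n$, and put $\nu=1+h+\dots+h^{n-1}$. Since $\langle h\rangle$ acts freely on $\Phi$, every $h$-invariant element of $M'/M$ is in the image of $\nu$. Thus $v=m+\nu v'$ with $m\in M$ and $v'\in M'$, and $h$ fixes $m$. Choose $e\in E(M)$. The vector $m+\eps(v')\nu e$ belongs to $M$, is fixed by $h$, and has augmentation $\eps(m)+n\eps(v')=\eps(v)=1$. This is again a contradiction.
\end{proof}

\section{Stability under quotients and extensions}

This section states the three steps from which our examples are built. Their proofs occupy Section \ref{proofs}.

\subsection{Stability under one-relator quotients}

The first proposition merges two orbits without changing the group. It is the main ingredient of Theorem \ref{main}.

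\begin{prop}[see Subsection \ref{pfquotient}]\label{quotient}
Let $G$ be a countable torsion-free group with $2$-paradoxical towers, and let $M$ be a finitely generated sparse $KG$-module. Let $v_1,v_2\in M$ be non-zero vectors such that the lines $Kv_1$ and $Kv_2$ are in different $G$-orbits. Then there are $g_1,g_2\in G$ such that $M/KG(g_1v_1-g_2v_2)$ is sparse.
\end{prop}

\subsection{Stability under free products and HNN extensions}

The second proposition merges orbits by means of a new letter.

\begin{prop}[see Subsection \ref{pfextension}]\label{letter}
Let $(G,M)\in\mathcal{F}_R$, and let $\varphi\colon P\to Q$ be an isomorphism between $R$-submodules of $M$. Assume one of the following:
\begin{enumerate}
\item[(a)] $P=Re_1$, $Q=Re_2$ and $\varphi(e_1)=e_2$, where $e_1,e_2\in E(M)$ are in different orbits;
\item[(b)] $P$ and $Q$ are contained in $A(M)$.
\end{enumerate}
Then $(G,M)$ has an extension $(G\ast\langle t\rangle,M')\in\mathcal{F}_R$, with $t$ of infinite order, such that $tp=\varphi(p)$ for all $p\in P$.
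\end{prop}

The third one is responsible for simplicity in Theorem \ref{emb}.

\begin{prop}[see Subsection \ref{pfextension}]\label{normal}
Let $(G,M)\in\mathcal{F}_R$ and $a,b\in G\setminus\{1\}$. Then $(G,M)$ has an extension $(G',M')\in\mathcal{F}_R$ such that $b$ belongs to the normal closure of $a$ in $G'$.
\end{prop}

\begin{rk}\label{chains}
In both propositions, the new group is generated by $G$ and at most two letters, and the new module is generated by $M$. Note also that $\mathcal{F}_R$ is closed under unions of chains of extensions, since an equality $hv=v$ in the union already holds in a member of the chain.
\end{rk}

\section{Braces with simple multiplicative group}

We begin with the case of a prescribed group. The following statement gives Theorem \ref{main}, with $A=A(M)$, after the choice of an origin in $E(M)$.

\begin{te}\label{mainb}
Let $G$ be a countably infinite torsion-free group with $2$-paradoxical towers, and let $K$ be a countable field. There is an augmented $KG$-module $M$ such that $G$ is simply transitive both on $E(M)$ and on the set of lines of $A(M)$.
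\end{te}

\begin{proof}
Let $\eps\colon KG\to K$ be the usual augmentation. Enumerate as $(a_n,b_n)_{n\geq1}$ all the pairs of elements of $KG$ with $\eps(a_n)=\eps(b_n)$. We construct left ideals $I_0\subset I_1\subset\cdots$ contained in $\ker\eps$ such that every $M_n=KG/I_n$ is sparse. By Lemma \ref{start}, we can take $I_0=0$.

Suppose that $I_{n-1}$ has been constructed, and let $v_1,v_2$ be the images of $a_n,b_n$ in $M_{n-1}$. If one of them is zero, or if they span lines in the same orbit, put $I_n=I_{n-1}$. Otherwise, take $g_1,g_2$ from Proposition \ref{quotient} and put
\[I_n=I_{n-1}+KG(g_1a_n-g_2b_n).\]
In both cases $I_n\subset\ker\eps$ and $M_n$ is sparse. Let $M=KG/\bigcup_nI_n$, with the augmentation induced by $\eps$.

The group $G$ acts freely on the lines of $M$. Indeed, an equality $hv=\alpha v$ with $v\neq0$ lifts to some $M_n$, where Lemma \ref{lines} gives $h=1$. In particular, $G$ acts freely on $E(M)$. So $E(M)$ is infinite and $A(M)\neq0$.

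Now let $v,v'\in M$ be non-zero, with $\eps(v)=\eps(v')$. They are the images of $a_n$ and $b_n$ for some $n$. The images of $a_n$ and $b_n$ in $M_{n-1}$ are then non-zero, so the $n$th step ensures that $gv=\alpha v'$ for some $g\in G$ and $\alpha\in K^*$. Taking $v,v'\in A(M)$ gives transitivity on the lines of $A(M)$. If $v,v'\in E(M)$, then applying $\eps$ shows that $\alpha=1$, which gives transitivity on $E(M)$.
\end{proof}

\begin{co}\label{fpb}
Let $G$ be one of the finitely presented simple groups of Theorem \ref{BM}.
\begin{enumerate}
\item For every countable field $K$, the group $G$ is the multiplicative group of a left brace whose additive group is a $K$-vector space.
\item The group $G$ is the multiplicative group of a near-field of characteristic $2$.
\item The group $G$ is the permutation group of a solution on which it acts simply transitively.
\end{enumerate}
\end{co}

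\begin{proof}
Theorem \ref{mainb} applies to $G$ by Proposition \ref{amalgam}, and (1) follows from Lemma \ref{dictionary}. Now take $K=\F_2$, so that $G$ is simply transitive on $A\setminus\{0\}$, where $A=A(M)$. Lemma \ref{solution} gives (3). For (2), fix $u\in A\setminus\{0\}$ and define a product on $A$ by $(gu)\cdot v=gv$ and $0\cdot v=0$. The non-zero elements form a group isomorphic to $G$, and the product is additive in $v$. Thus $A$ is a near-field.
\end{proof}

We turn to the embedding theorem.

\begin{te}\label{embb}
Every left brace $B$ embeds into a left brace $B'$ of cardinality $\kappa=\max(|B|,\aleph_0)$ whose multiplicative group is simple. If the additive group of $B$ is an $\F_2$-vector space, then $B'$ can be chosen so that $\lambda$ is $2$-transitive on $B'\setminus\{0\}$.
\end{te}

\begin{proof}
Take $R=\F_2$ if the additive group of $B$ is an $\F_2$-vector space, and $R=\Z$ otherwise. By Lemma \ref{dictionary}, the brace $B$ comes from a pair in $\mathcal{F}_R$ with an origin $e$. Apply Proposition \ref{letter}(b) with $P=Q=0$ to obtain an extension $(G_0,M_0)\in\mathcal{F}_R$ in which the group and the module have cardinality $\kappa$.

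Given $(G_n,M_n)$, we look for an extension $(G_{n+1},M_{n+1})\in\mathcal{F}_R$ of the same cardinality with the following properties:
\begin{enumerate}
\item any two elements of $E(M_n)$ are in the same $G_{n+1}$-orbit;
\item for all $a,b\in G_n\setminus\{1\}$, the element $b$ is in the normal closure of $a$ in $G_{n+1}$;
\item if $R=\F_2$, then any two ordered pairs of distinct non-zero vectors of $A(M_n)$ are in the same $G_{n+1}$-orbit.
\end{enumerate}
This is a list of at most $\kappa$ requirements, and each persists in extensions once it holds. A requirement that does not yet hold can be met by Proposition \ref{letter}(a), Proposition \ref{normal} or Proposition \ref{letter}(b), respectively. For the last one, note that two distinct non-zero vectors over $\F_2$ are linearly independent. We treat the requirements in a well-ordered sequence, taking unions at limit stages. By Remark \ref{chains}, this produces the desired extension.

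Let $(G',M')\in\mathcal{F}_R$ be the union of the pairs $(G_n,M_n)$. The group $G'$ is simply transitive on $E(M')$ by (1), and simple by (2). The brace $B'$ given by Lemma \ref{dictionary} with the origin $e$ contains $B$ as a subbrace. The last assertion follows from (3).
\end{proof}

\begin{co}\label{primb}
There is a countably infinite solution whose permutation group is simple and $2$-transitive.
\end{co}

\begin{proof}
Apply Theorem \ref{embb} to the zero brace, and then apply Lemma \ref{solution} to $B'$. The action $\lambda$ is non-trivial, hence faithful, so the permutation group is isomorphic to the multiplicative group of $B'$.
\end{proof}

\section{Proof of Propositions \ref{quotient} to \ref{normal}}\label{proofs}

\subsection{Stability under one-relator quotients}\label{pfquotient}

\begin{proof}[Proof of Proposition \ref{quotient}]
Let $W_0$ be a finite-dimensional subspace that contains $v_1,v_2$ and generates $M$ as a $KG$-module. Let $D_0$ be the set given by Lemma \ref{cluster} for
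\[W=W_0,\qquad N=2,\qquad\delta=1/8,\qquad P=\{1\}.\]
Apply Lemma \ref{orientation} to $D_0$ to obtain $g_1,g_2\in G$ and $i\colon G\to\{1,2\}$, and put $\rho=g_1v_1-g_2v_2$.

Consider an equality in $M$ of the form
\begin{equation}\label{filling}
\sum_{j\in J}x_jw_j=\sum_{y\in Y}\alpha_y\,y\rho,
\end{equation}
where $J$ is finite, $Y$ is a finite subset of $G$, and every $\alpha_y\in K$ is non-zero. We regard it as a relation with $|J|+2|Y|$ terms. These are the \emph{outer} terms $(x_j,w_j)$ and, for each $y\in Y$, the two \emph{ends}
\[(yg_1,-\alpha_yv_1)\qquad\text{and}\qquad(yg_2,\alpha_yv_2),\]
numbered $1$ and $2$. The end numbered $i(y)$ is the \emph{head} of $y$, and the other end is its \emph{tail}. We first bound the size of $Y$.

\begin{claim}\label{isoperimetric}
If all the vectors $w_j$ in \eqref{filling} belong to $W_0$, then $|Y|\leq5|J|$.
\end{claim}

\begin{proof}[Proof of the claim]
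The sets $Z_y=yg_{i(y)}D_0$, for $y\in Y$, are pairwise disjoint. The head of $y$ lies in $Z_y$, so no other head does. By disjointness, there are at most $|J|$ elements $y$ such that an outer term lies in $Z_y$, and at most $|Y|/2$ elements $y$ such that two or more tails lie in $Z_y$. Let $Y'$ consist of the elements of $Y$ of neither kind. For $y\in Y'$, the only terms lying in $Z_y$ are the head of $y$ and at most one tail.

A head contributes a non-zero vector to the relation. We check that a head and a tail cannot sum to zero either. Suppose that the end numbered $k$ of $y$ and the end numbered $l$ of $y'$ sum to zero. Then $yg_kKv_k=y'g_lKv_l$. The lines $Kv_1$ and $Kv_2$ are in different orbits, so $k=l$. Lemma \ref{lines} now gives $yg_k=y'g_k$, so $y=y'$. The two ends are therefore the same, and cannot be a head and a tail.

It follows that the heads of the elements of $Y'$ form a set $S$ that satisfies the three conditions of Lemma \ref{cluster}. Hence $|Y'|\leq(|J|+2|Y|)/8$, and
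\[|Y|\leq|J|+\frac{|Y|}{2}+\frac{|J|+2|Y|}{8}.\]
This gives $|Y|\leq\frac92|J|$.
\end{proof}

We now show that $\overline M=M/KG\rho$ is sparse. Let $\overline W\subset\overline M$ be finite-dimensional, and let $\delta>0$. Choose a finite-dimensional subspace $W\subset M$ that contains $W_0$ and whose image contains $\overline W$. Since $W_0$ generates $M$, there are $z_1,\dots,z_b\in G$ with $W\subset z_1W_0+\dots+z_bW_0$. Put $c=1+10b$, and choose an integer $N\geq2c/\delta$. Let $D$ be the set given by Lemma \ref{cluster} for $W$, the integer $N$, the constant $\delta/(2c)$, and
\[P=\{1,\ g_1^{-1}g_2,\ g_2^{-1}g_1\}.\]
We verify Definition \ref{sparse} for $\overline W$ and $\delta$ with the set $DD^{-1}$.

Let $(x_j,\overline w_j)_{j\in J}$ be a $\overline W$-relation, and let $S\subset J$ be its set of $DD^{-1}$-isolated terms. Lift each $\overline w_j$ to a vector $w_j\in W$. Then $\sum_jx_jw_j\in KG\rho$, so we have an equality of the form \eqref{filling}. Each $x_jw_j$ is a sum of $b$ translates of vectors of $W_0$, so Claim \ref{isoperimetric} gives $|Y|\leq5b|J|$. Thus \eqref{filling} itself is a $W$-relation with at most $c|J|$ terms. From now on, terms refer to this relation.

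By the definition of $S$, the sets $x_sD$ with $s\in S$ are pairwise disjoint, and $s$ is the only outer term lying in $x_sD$. Let $S_1$ be the set of $s\in S$ such that more than $N$ terms lie in $x_sD$. By disjointness,
\[|S_1|\leq\frac{c|J|}{N}\leq\frac{\delta|J|}{2}.\]

The set $S_2=S\setminus S_1$ satisfies conditions (1) and (2) of Lemma \ref{cluster}. To check condition (3), let $s\in S_2$, and let $J'$ be a $P$-closed set of terms lying in $x_sD$ with $s\in J'$. All the terms of $J'$ other than $s$ are ends. By the choice of $P$, if $J'$ contains one end of some $y\in Y$, then it contains the other. These two ends sum to $-\alpha_yy\rho$. Hence the sum of the terms of $J'$ has image $x_s\overline w_s$ in $\overline M$. This image is non-zero, so the sum is non-zero. Lemma \ref{cluster} now gives
\[|S_2|\leq\frac{\delta}{2c}\cdot c|J|=\frac{\delta|J|}{2}.\]
Therefore $|S|\leq\delta|J|$, and $\overline M$ is sparse.
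\end{proof}

\subsection{Stability under free products and HNN extensions}\label{pfextension}

\begin{proof}[Proof of Proposition \ref{letter}]
Put $G'=G\ast\langle t\rangle$. Let $M'$ be the quotient of $RG'\otimes_{RG}M$ by the relations
\[xt\otimes p=x\otimes\varphi(p)\qquad(x\in G',\ p\in P).\]
In both cases $\varphi$ preserves $\eps$, so $\eps(x\otimes m)=\eps(m)$ defines an augmentation on $M'$.

Let $T$ be the Bass--Serre tree with vertex set $G'/G$ and with one edge from $xG$ to $xtG$ for each $x\in G'$. The module $M'$ is obtained by placing the module $x\otimes M$ at the vertex $xG$, and amalgamating adjacent vertex modules along a copy of $P$. For a subtree $T_1$, let $M_{T_1}$ be the corresponding amalgam over $T_1$.

In a pushout of modules along two injective maps, both factors embed and they intersect in the amalgamated submodule. By induction on finite subtrees and passage to direct limits, every $M_{T_1}$ embeds into $M'$. Moreover, if an edge $f$ separates $T$ into $T_1$ and $T_2$, then $M_{T_1}\cap M_{T_2}$ is the edge module $M_f$. In particular, $(G',M')$ extends $(G,M)$, and $tp=\varphi(p)$ for $p\in P$.

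Suppose that $h\in G'\setminus\{1\}$ fixes $v\in E(M')$.

\emph{First case: $h$ is elliptic.} After conjugating, we may assume that $h\in G$. For an edge $f$ at the vertex $G$, let $T_f$ be the subtree on the other side of $f$. Then $M'/M=\bigoplus_fM_{T_f}/M_f$. The group $G$ permutes these edges freely, so Lemma \ref{elliptic} gives a contradiction.

\emph{Second case: $h$ is hyperbolic.} Choose a finite subtree $T_0$ with $v\in M_{T_0}$. Then $v\in M_{h^nT_0}$ for all $n\in\Z$. If $f$ is an edge of the axis of $h$, then $h^nT_0$ and $h^{-n}T_0$ are on opposite sides of $f$ for large $n$, so $v\in M_f$. In case (b), the augmentation vanishes on $M_f$, a contradiction.

In case (a), we may assume after conjugating that the axis passes through the vertex $G$. The edges at this vertex are indexed by the pairs $(x,k)\in G\times\{1,2\}$, and their modules are the $Rxe_k$. The only element of $Rxe_k$ with augmentation $1$ is $xe_k$. The two edges of the axis at this vertex therefore give $v=xe_k=x'e_l$ with $(x,k)\neq(x',l)$. This is impossible, because $G$ acts freely on $E(M)$ and $e_1,e_2$ are in different orbits.
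\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
Let $G_1=G\ast\langle x\rangle$, with $x$ of infinite order. The elements $c=axax^{-1}$ and $d=bxax^{-1}$ are cyclically reduced of length $4$. So they have infinite order, and none of their non-trivial powers is conjugate into $G$ in $G_1$. Put
\[G'=\langle G_1,t\mid tct^{-1}=d\rangle.\]
The normal closure of $a$ in $G'$ contains $c$, hence $d$, hence $b=d(xax^{-1})^{-1}$.

In the Bass--Serre tree of this HNN extension, a non-trivial element of $G$ fixes no edge at the vertex $G_1$, so it fixes no other vertex. Consequently, if $z\in G'$ satisfies $zGz^{-1}\cap G\neq\{1\}$, then $z\in G_1$, and then $z\in G$ because $G$ is a free factor of $G_1$. In other words, $G$ is malnormal in $G'$. Also, every element of finite order of $G'$ is conjugate into $G$.

Let $M'=RG'\otimes_{RG}M$, with the augmentation $\eps(z\otimes m)=\eps(m)$. This is a direct sum of copies of $M$ indexed by $G'/G$. By malnormality, $G$ acts freely on the cosets other than $G$. Lemma \ref{elliptic} shows that $G$, and hence each of its conjugates, acts freely on $E(M')$.

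It remains to consider an element $h\in G'$ that is not conjugate into $G$. It has infinite order. By malnormality, none of its non-trivial powers is conjugate into $G$, since $h$ commutes with its powers. So all the orbits of $\langle h\rangle$ on $G'/G$ are infinite. Every vector of $M'$ has finite support in $G'/G$, so $h$ fixes only the zero vector. Hence $(G',M')\in\mathcal{F}_R$.
\end{proof}

\end{document}
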